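\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\inv}{{\rm inv}}
\newcommand{\In}{{\rm in}}
\newcommand{\Out}{{\rm out}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Token swapping on a path with one extra leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Token swapping, transposition trees, word length, inversions, NP-completeness.}

\begin{abstract}
Token swapping asks for the least number of exchanges along the edges of a graph that carry one arrangement of tokens to another. On a path the answer is the number of inversions. We prove that the problem becomes NP-complete as soon as a single leaf is attached to the path. This determines its complexity on trees with any fixed number of leaves and on trees of any fixed maximum degree. Unless $\mathrm{P}=\mathrm{NP}$, it also disproves the conjecture of Biniaz et al.\ that two-tailed stars admit a polynomial-time algorithm. We further show that on a path with one extra leaf the optimum is still asymptotic to the number of inversions, which gives a polynomial-time approximation scheme.
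\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a connected graph on $n$ vertices. A {\bf configuration} is a placement of $n$ distinct tokens on $G$, one on each vertex, and a {\bf swap} exchanges the tokens at the two ends of an edge. The {\bf distance} between configurations $U$ and $V$ is
\begin{equation}\label{eq:distance}
d(U,V):=\min\{r\in\mathbb{N}\mid \text{some sequence of $r$ swaps carries $U$ to $V$}\}.
\end{equation}
The {\bf token swapping} problem is to decide, given $G$, $U$, $V$, and an integer $r$, whether $d(U,V)\leq r$.

The edges of $G$, read as transpositions, generate the symmetric group $S_n$, and \eqref{eq:distance} is the associated word metric. The minimal generating sets of transpositions correspond to trees, and the problem for trees goes back to the work of Akers and Krishnamurthy on interconnection networks~\cite{AK}. Its present name is due to Yamanaka et al.~\cite{Yam}. When $G$ is a path, the generators are the Coxeter generators of $S_n$, and the distance is the number of inversions.

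Earlier results include the following.
\begin{itemize}
\item The distance can be computed in polynomial time on cycles~\cite{Jer}, on stars~\cite{AK}, and on brooms, which are stars with one path attached~\cite{Va2,KSY,Bin}. On all trees it can be approximated within a factor of $2$~\cite{AK,Yam}.
\item The problem is NP-complete on general graphs~\cite{Mil}, on bipartite graphs of maximum degree three~\cite{KSY}, and on graphs of bounded treewidth~\cite{BMR}.
\item Aichholzer et al.~\cite{Aic} proved that it is NP-complete on trees. Their trees have a vertex of unbounded degree, and hence an unbounded number of leaves.
\item Biniaz et al.~\cite{Bin} showed that a shortest sequence may have to move a token that already sits at its destination on a leaf, disproving a conjecture of Vaughan~\cite{Va1}. Their examples are {\bf two-tailed stars}, which are stars with two paths attached. They conjectured that token swapping on two-tailed stars can nevertheless be solved in polynomial time.
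\end{itemize}

In this paper we show that token swapping is NP-complete on a path with one extra leaf. Such a tree is a two-tailed star with three leaves and a single vertex of degree three. The number of leaves and the maximum degree are both as small as possible, since a tree with fewer leaves or smaller maximum degree is a path. As far as we know, hardness had not been proved for any class of trees of bounded degree.

Our reduction shares its outline with that of~\cite{Aic}. Both pass through a problem on a star in which the order of the swaps is restricted, and both enforce the restriction with long runs of auxiliary tokens. We also use a mechanism from the examples of~\cite{Bin}, where a token waits on a leaf while two streams of tokens pass in opposite directions. There are three new ingredients. First, the star is not part of our tree. Its leaves are places on a tape of tokens that slides back and forth along the path, and the extra leaf serves as its center. Second, an exact potential function shows that every admissible motion of the tape has the same cost and that no other motion is cheaper. Thus only the swaps at the extra leaf remain to be minimized. Finally, the tape imposes only weak restrictions on the order of these swaps, namely time windows with monotone endpoints. We show that these suffice to encode satisfiability, because a token that is set aside and later retrieved carries one bit from one time to another.

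We also prove that the extra leaf changes the distance only by a lower-order term. Hence the problem on these trees has a polynomial-time approximation scheme, and our hardness result cannot be strengthened to APX-hardness unless $\mathrm{P}=\mathrm{NP}$.

Section~\ref{sec:def} fixes notation and states the results. Section~\ref{sec:tree} simulates a star with time windows on our trees, and Section~\ref{sec:sat} encodes satisfiability and completes the hardness proofs. Section~\ref{sec:inv} compares the distance with the number of inversions, and Section~\ref{sec:open} collects some questions.

\section{Notation, Conventions, and Main Results}\label{sec:def}

We write $[j,k]$ for the set of integers from $j$ to $k$, and $[k]$ for $[1,k]$. Graphs are always given explicitly as part of the input.

\subsection{Exact computation}

\begin{defn}
For $a,b\geq1$, let $Y_{a,b}$ be the tree obtained from the path on $[-a,b]$ by joining a new vertex $*$ to $0$. We call the path the {\bf spine} and the vertex $*$ the {\bf hub}. The spine is drawn with its vertices increasing from left to right.
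\end{defn}

\begin{thm}\label{thm:main}
Token swapping is NP-complete on the trees $Y_{a,b}$.
\end{thm}

Since $Y_{a,b}$ is a two-tailed star, the conjecture of Biniaz et al.\ is decided as follows.

\begin{cor}\label{cor:tails}
Token swapping on two-tailed stars can be solved in polynomial time if and only if $\mathrm{P}=\mathrm{NP}$.
\end{cor}

Recall that a {\bf caterpillar} is a tree that becomes a path when its leaves are removed. Our construction also gives a classification by the number of leaves.

\begin{cor}\label{cor:leaves}
Fix $\ell\geq2$. Token swapping on trees with exactly $\ell$ leaves can be solved in polynomial time if $\ell=2$. It is NP-complete if $\ell\geq3$, even on caterpillars of maximum degree three.
\end{cor}

In particular, unless $\mathrm{P}=\mathrm{NP}$, no algorithm for trees runs in time $n^{f(\ell)}$, whatever the function $f$.

Theorem~\ref{thm:main} can also be stated in terms of the Coxeter generators $s_j=(j,j+1)$. For $3\leq i\leq n-1$, let $S^{(i)}$ be the generating set of $S_n$ obtained from $\{s_1,\ldots,s_{n-1}\}$ by replacing $s_i$ with its conjugate $s_{i-1}s_is_{i-1}$.

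\begin{cor}\label{cor:words}
Given $w\in S_n$ and integers $i$ and $r$, it is NP-complete to decide whether $w$ is a product of at most $r$ elements of $S^{(i)}$.
\end{cor}

\subsection{Approximation}

List the vertices of $Y_{a,b}$ in the order
\begin{equation}\label{eq:order}
-a,\ \ldots,\ -1,\ 0,\ *,\ 1,\ \ldots,\ b.
\end{equation}
A configuration then determines a linear order on the tokens. Let $\inv(U,V)$ be the number of {\bf inversions}, meaning pairs of tokens that $U$ and $V$ order differently.

\begin{thm}\label{thm:inv}
Let $U$ and $V$ be configurations on $Y_{a,b}$, and let $I:=\inv(U,V)$. One can find in polynomial time a sequence of at most $I+2\sqrt I$ swaps carrying $U$ to $V$. If $I\geq2$, then
$$I-\frac{312\,I}{\ln I}\leq d(U,V)\leq I+2\sqrt I.$$
\end{thm}

\begin{cor}\label{cor:ptas}
For every $\varepsilon>0$ there is a polynomial-time algorithm that, given configurations $U$ and $V$ on $Y_{a,b}$, carries $U$ to $V$ in at most $(1+\varepsilon)d(U,V)$ swaps.
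\end{cor}

The distance can lie on either side of the number of inversions.

\begin{exa}
If $U$ and $V$ differ by exchanging the tokens at $0$ and $1$, then $\inv(U,V)=3$ and $d(U,V)=1$. If they differ by exchanging the tokens at $*$ and $1$, then $\inv(U,V)=1$ and $d(U,V)=3$.
\end{exa}

\section{Realizing schedules on the tree}\label{sec:tree}

\subsection{Timetables and schedules}

We begin with the auxiliary problem on a star.

\begin{defn}
A {\bf timetable} consists of positive integers $m$ and $E$, a permutation $\pi$ of $[m]\cup\{*\}$ without fixed points, and nonempty intervals $W_i=[\beta_i,\delta_i]\subseteq[0,E]$, for $i\in[m]$, such that
\begin{equation}\label{eq:monotone}
\beta_1\leq\cdots\leq\beta_m\quad\text{and}\quad\delta_1\leq\cdots\leq\delta_m.
\end{equation}
We call the elements of $[m]$ {\bf cells}, the elements of $[0,E]$ {\bf epochs}, and $W_i$ the {\bf window} of the cell $i$. As before, $*$ is called the hub.
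\end{defn}

Each place $i\in[m]\cup\{*\}$ initially holds a token $x_i$, whose destination is $\pi(i)$. A {\bf visit} is a pair $(c,e)$ consisting of a cell $c$ and an epoch $e\in W_c$. It exchanges the token at the hub with the token in the cell $c$. A {\bf schedule} is a sequence of visits with nondecreasing epochs that takes every token to its destination.

Call $x_i$ {\bf internal} if both $i$ and $\pi(i)$ are cells. An epoch $e$ is {\bf busy} if $\beta_i=e=\delta_{\pi(i)}$ for some internal token $x_i$. An internal token $x_i$ is {\bf long} if $\delta_i<e<\beta_{\pi(i)}$ for some busy epoch $e$. We set
$$B:=m+\#\{\text{long tokens}\},$$
and we say that a schedule is {\bf tight} if it has exactly $B$ visits.

\begin{exa}
Let $m=5$ and $E=2$, let the windows be $[0,0]$, $[0,1]$, $[0,2]$, $[1,2]$, $[2,2]$, and let $\pi=(*,1,5)(3,4,2)$ in cycle notation. The token $x_4$ makes the epoch $1$ busy, and $x_1$ is the only long token. Hence $B=6$, and
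$$(1,0),\ (3,0),\ (4,1),\ (2,1),\ (3,2),\ (5,2)$$
is a tight schedule. The token $x_1$ waits in the cell $3$ during the busy epoch.
\end{exa}

The next lemma shows that no schedule has fewer than $B$ visits. We allow tokens other than the $x_i$ in its statement, so that it will also apply on the tree.

\begin{lem}\label{lem:count}
Start with $x_*$ at the hub, and perform a sequence of exchanges, each of which replaces the token at the hub by another token. Suppose the exchanges are labeled by nondecreasing epochs so that the following hold.
\begin{enumerate}
\item For each $i\in[m]$, the token $x_i$ enters the hub, and the label of its first entry is in $W_i$.
\item Each internal token $x_i$ ends outside the hub, and the label of its last exit is in $W_{\pi(i)}$.
\end{enumerate}
Then there are at least $B$ exchanges. If there are exactly $B$, then each long token enters the hub twice, each other $x_i$ with $i\in[m]$ enters once, and no further token enters.
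\end{lem}

\begin{proof}
Every exchange is the entry of exactly one token, so it is enough to show that a long token enters at least twice. Let $e$ be busy, with $\beta_k=e=\delta_{\pi(k)}$. The first entry of $x_k$ has label at least $e$. Its last exit comes later and has label at most $e$. Hence some exchange has label $e$.

Now suppose $\delta_i<e<\beta_{\pi(i)}$. If $x_i$ entered only once, then its entry and its exit would be consecutive exchanges, one with label less than $e$ and the other with label greater than $e$. No exchange could then have label $e$.
\end{proof}

Every schedule satisfies (1) and (2). Indeed, $x_i$ has to leave the cell $i$ because $\pi(i)\neq i$, and it does so at the first visit to $i$. If it is internal, its last exit is the last visit to $\pi(i)$.

\subsection{A potential function}

Give each token on $Y_{a,b}$ one of three colors $\cL<\cT<\cR$. A swap is {\bf forward} if it is on an edge of the spine and the token that moves right has a strictly larger color than the token that moves left. All other swaps are {\bf exceptional}. In particular, the {\bf hub swaps}, those on the edge $\{0,*\}$, are exceptional.

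Let $n_c$ be the total number of tokens of color $c$. Given a configuration $U$, let $w_j$ be the color at the spine vertex $j$, and let $z$ be the color at the hub. Let $\lambda_c$ and $\rho_c$ be the numbers of tokens of color $c$ at negative and at positive vertices, respectively. Define
\begin{equation}\label{eq:phi}
\Phi(U):=\#\{(j,k)\mid j<k,\ w_j>w_k\}+
\begin{cases}
a+1-n_{\cL}-\lambda_{\cR}&\text{if }z=\cL,\\
0&\text{if }z=\cT,\\
b+1-n_{\cR}-\rho_{\cL}&\text{if }z=\cR.
\end{cases}
\end{equation}

\begin{lem}\label{lem:phi}
A forward swap decreases $\Phi$ by $0$ or $1$, and by exactly $1$ if the token at the hub has color $\cT$. An exceptional swap does not decrease $\Phi$.
\end{lem}

\begin{proof}
We treat the two kinds of edges separately.

\smallskip
\noindent{\bf Case 1:} The swap is on the spine.

A forward swap decreases the first term of \eqref{eq:phi} by $1$. It cannot move a token of color $\cR$ to the left or a token of color $\cL$ to the right, so each of $\lambda_{\cR}$ and $\rho_{\cL}$ decreases by $0$ or $1$. Hence the second term increases by $0$ or $1$, and it is unchanged if $z=\cT$. Any other swap on the spine either exchanges two tokens of one color or undoes a forward swap, so it does not decrease $\Phi$.

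\smallskip
\noindent{\bf Case 2:} The swap is a hub swap.

We show that $\Phi$ is unchanged. We may assume $w_0\neq z$. Let $J$ be the number of pairs in the first term of \eqref{eq:phi} that do not involve the vertex $0$. The number of pairs that do involve it is $\iota(w_0)$, where
$$\iota(\cL):=\lambda_{\cT}+\lambda_{\cR},\qquad \iota(\cT):=\lambda_{\cR}+\rho_{\cL},\qquad \iota(\cR):=\rho_{\cL}+\rho_{\cT}.$$
If $z=\cR$, then $n_{\cR}=\lambda_{\cR}+\rho_{\cR}+1$. Since $b=\rho_{\cL}+\rho_{\cT}+\rho_{\cR}$, the second term of \eqref{eq:phi} is $\rho_{\cT}-\lambda_{\cR}=\iota(\cR)-\iota(\cT)$. If $z=\cL$, then $n_{\cL}=\lambda_{\cL}+\rho_{\cL}+1$, and the second term is $\lambda_{\cT}-\rho_{\cL}=\iota(\cL)-\iota(\cT)$. Thus, for all three values of $z$,
$$\Phi(U)=J+\iota(w_0)+\iota(z)-\iota(\cT).$$
The swap exchanges $w_0$ with $z$ and affects neither $J$ nor $\iota$.
\end{proof}

\subsection{The construction}\label{sec:construction}

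Fix a timetable, and set
$$g:=4B+3,\qquad N:=mg,\qquad D:=BN,\qquad F:=(2E+1)D,\qquad a:=N+F.$$
We place three kinds of tokens on $Y_{a,a}$.
\begin{itemize}
\item The {\bf tape tokens} have color $\cT$. They are $x_*,x_1,\ldots,x_m$ together with $4B+2$ {\bf spacers} for each cell. The {\bf group} $G_i$ is a row of $g$ tokens consisting of the spacers of the cell $i$, in a fixed order, with one further place in the middle. There are $2B+1$ spacers on each side of this place.
\item The {\bf clock tokens} $f_1,\ldots,f_F$ have color $\cR$.
\item The $a+1$ {\bf pushers} have color $\cL$.
\end{itemize}

Given integers $0\leq k_1\leq\cdots\leq k_m\leq F$, the {\bf stream} $S(k)$ is the following row of $a$ tokens. Read from right to left, it is a shuffle of $f_1,\ldots,f_F$ with the unbroken groups $G_1,\ldots,G_m$, and exactly $k_i$ clock tokens lie to the right of $G_i$. Let
$$p_i:=2\beta_iD\quad\text{and}\quad q_i:=(2\delta_i+1)D.$$
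By \eqref{eq:monotone}, the streams $S(p)$ and $S(q)$ are defined.

In the configuration $U$, the stream $S(p)$ occupies $[-a,-1]$ and the pushers occupy $[0,a]$. The token $x_i$ is in the middle of $G_i$, and $x_*$ is at the hub. In the configuration $V$, the pushers occupy $[-a,0]$ in the same order as before, and the stream $S(q)$ occupies $[1,a]$. For $i\in[m]\cup\{*\}$, the token $x_i$ is now in the middle of $G_{\pi(i)}$, or at the hub if $\pi(i)=*$. Finally, let
$$K:=\Phi(U)-\Phi(V)=a(a+1)+g\sum_{i=1}^m(q_i-p_i).$$

\begin{lem}\label{lem:upper}
If the timetable has a tight schedule, then $d(U,V)\leq K+B$.
\end{lem}

\begin{proof}
We use two operations, both made of forward swaps. An {\bf advance} moves the pusher just to the right of the stream through the whole stream, which therefore shifts one step to the right. After $\nu$ advances, the $\nu$-th token of the stream, counted from the right, is at the vertex $0$. A {\bf pass} moves a clock token that is just to the left of a group $G_i$ through that group, and so increases $k_i$ by $1$. If $k$ and $k'$ are nondecreasing and $k_i\leq k'_i$ for all $i$, then passes turn $S(k)$ into $S(k')$: we raise $k_m$ first, then $k_{m-1}$, and so on.

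For $\tau\in[0,F]$, let
$$k_i(\tau):=\min\{\max\{\tau,p_i\},q_i\}.$$
This is nondecreasing in both $i$ and $\tau$, and we have $k(0)=p$ and $k(F)=q$.

Let $(c_1,e_1),\ldots,(c_B,e_B)$ be a tight schedule, and put $\tau_j:=2e_jD+jN$. Since $e_j\in W_{c_j}$ and $jN\leq D$, we have $p_{c_j}\leq\tau_j\leq q_{c_j}$. Hence, in the stream $S(k(\tau_j))$, the middle of $G_{c_j}$ is the $\nu_j$-th place from the right, where
$$\nu_j=\tau_j+(c_j-1)g+2B+2.$$
We have $\tau_j<\nu_j\leq\tau_j+N$ and $\tau_{j+1}\geq\tau_j+N$, so $\nu_1<\cdots<\nu_B\leq a$.

For $j=1,\ldots,B$, do the following.
\begin{enumerate}
\item Use passes to turn the stream into $S(k(\tau_j))$.
\item Advance until $\nu_j$ advances have been made in total.
\item Make a hub swap. This exchanges the token at the hub with the token in the middle of $G_{c_j}$.
\end{enumerate}
Then use passes to reach $S(q)$, and advance until $a+1$ advances have been made in total. The hub swaps have carried out the schedule, so the resulting configuration is $V$. The token at the hub always has color $\cT$, and so the hub swaps leave $\Phi$ unchanged. By Lemma~\ref{lem:phi}, we have made exactly $K$ forward swaps.
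\end{proof}

\subsection{Recovering a schedule}

We prove the converse in a slightly stronger form, which will be used for Corollary~\ref{cor:leaves}.

\begin{lem}\label{lem:lower}
Let $b\geq a$. Extend $U$ and $V$ to $Y_{a,b}$ by adding $b-a$ tokens, each of which has the same position in both configurations. If $d(U,V)\leq K+B$ on $Y_{a,b}$, then the timetable has a tight schedule.
\end{lem}

\begin{proof}
Give the added tokens the color $\cR$, so that we still have $\Phi(U)-\Phi(V)=K$. Fix a sequence of at most $K+B$ swaps from $U$ to $V$. By Lemma~\ref{lem:phi}, at least $K$ of them are forward, and hence at most $B$ are exceptional. Call a token {\bf ordinary} if it takes part in no exceptional swap. All but at most $2B$ tokens are ordinary.

\smallskip
\noindent{\bf Step 1:} Locating the cells and the epochs.

For each cell $i$, choose ordinary spacers $u_i$ and $v_i$ of $G_i$, to the left and to the right of its middle, respectively. For each $e\in[0,E-1]$, choose an ordinary clock token $y_e$ among the $f_h$ with
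$$(2e+1)D<h\leq(2e+2)D.$$
This is possible because $D>2B$. The chosen tokens never leave the spine, and $y_e$ moves only to the right. Moreover, $u_i$ and $v_i$ are never swapped with a tape token.

At any moment, define the $i$-th {\bf compartment} to be the set of spine vertices strictly between $u_i$ and $v_i$. The compartments are always disjoint, and a tape token can enter or leave one only by a hub swap. Define the {\bf current epoch} to be the number of tokens $y_e$ at positive vertices. It never decreases, and a hub swap does not change it.

Suppose that the vertex $0$ is in the $i$-th compartment at some moment. If $e<\beta_i$, then $(2e+2)D\leq p_i$, so $y_e$ starts to the right of $v_i$. It stays to the right of $v_i$ and is therefore at a positive vertex. If $e\geq\delta_i$, then $(2e+1)D\geq q_i$, so $y_e$ ends to the left of $u_i$. It has then always been to the left of $u_i$ and is at a negative vertex. Hence the current epoch is in $W_i$.

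\smallskip
\noindent{\bf Step 2:} Counting the hub swaps.

Label each hub swap by the current epoch. For $i\in[m]$, the token $x_i$ starts in the $i$-th compartment and does not end there. It must therefore enter the hub, and its first entry is from that compartment. If $x_i$ is internal, then it ends in the compartment of $\pi(i)$, so its last exit is into that compartment. By Step 1, the hypotheses of Lemma~\ref{lem:count} hold. Since there are at most $B$ hub swaps, there are exactly $B$, and only $x_1,\ldots,x_m$ ever enter the hub.

\smallskip
\noindent{\bf Step 3:} Reading off the schedule.

By induction on the hub swaps, the hub and each of the $m$ compartments always contain exactly one of $x_*,x_1,\ldots,x_m$. Indeed, each hub swap exchanges the one at the hub with the one in some compartment, say the $i$-th. Its label is then in $W_i$, so it acts as a visit to the cell $i$. These $B$ visits take each $x_i$ to $\pi(i)$, and so they form a tight schedule.
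\end{proof}

Since $B\leq2m$, the tree has $O(Em^3)$ vertices. Lemmas~\ref{lem:upper} and~\ref{lem:lower} therefore give the following.

\begin{prop}\label{prop:tree}
Given a timetable, one can construct in time polynomial in $m$ and $E$ configurations $U$ and $V$ on a tree $Y_{a,a}$, and an integer $r$, such that $d(U,V)\leq r$ if and only if the timetable has a tight schedule.
\end{prop}

\section{Realizing formulas by schedules}\label{sec:sat}

\subsection{Ladders and networks}

A {\bf switch} is a vertex $v$ of a directed multigraph with two incoming arcs $\In_0(v),\In_1(v)$ and two outgoing arcs $\Out_0(v),\Out_1(v)$. The subscripts are read in $\ZZ/2\ZZ$.

\begin{defn}
A {\bf ladder} has switches $v_1,\ldots,v_k$, where $k\geq2$, and the following arcs:
\begin{itemize}
\item an {\bf entry} $\In_0(v_1)$ and an {\bf exit} $\Out_1(v_k)$;
\item {\bf rails} $r_h^i=\Out_i(v_h)=\In_i(v_{h+1})$, for $h\in[k-1]$ and $i\in\ZZ/2\ZZ$;
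\item a {\bf return} $\Out_0(v_k)=\In_1(v_1)$.
\end{itemize}
The rails and the return are the {\bf inner} arcs of the ladder.
\end{defn}

\begin{defn}
A {\bf network} consists of the following data.
\begin{enumerate}
\item Ladders $H_1,\ldots,H_\Gamma$ joined in series. That is, there are arcs $\kappa_0,\ldots,\kappa_\Gamma$ such that $H_\gamma$ has entry $\kappa_{\gamma-1}$ and exit $\kappa_\gamma$.
\item A window $[\beta_\alpha,\delta_\alpha]$ for each arc $\alpha$. The window of $\kappa_\gamma$ is $\{3\gamma\}$, and the window of an inner arc of $H_\gamma$ is a nonempty subset of $\{3\gamma-2,3\gamma-1\}$.
\item A partition of the switches into {\bf pairs}. The two switches of a pair lie in different ladders, and any two ladders are joined by at most one pair.
\end{enumerate}
\end{defn}

A {\bf setting} assigns a value $\sigma(v)\in\ZZ/2\ZZ$ to each switch, with equal values on the two switches of each pair. Its {\bf route} is the walk that begins with $\kappa_0$ and always follows $\In_i(v)$ by $\Out_{i+\sigma(v)}(v)$. Distinct arcs have distinct successors, and $\kappa_0$ is not a successor, so the route repeats no arc and ends with $\kappa_\Gamma$. The setting is {\bf valid} if its route contains every arc and one can choose an epoch from the window of each arc so that the epochs are nondecreasing along the route.

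We use two kinds of ladders. A {\bf clause ladder} $H_\gamma$ has three switches, and all its inner arcs have the window $\{3\gamma-2,3\gamma-1\}$. A {\bf conflict ladder} $H_\gamma$ has four switches. Its {\bf early} rails $r_1^1$ and $r_2^0$ have the window $\{3\gamma-2\}$, its {\bf late} rails $r_2^1$ and $r_3^0$ have the window $\{3\gamma-1\}$, and its other inner arcs have the window $\{3\gamma-2,3\gamma-1\}$.

\begin{lem}\label{lem:ladders}
In a network of clause ladders and conflict ladders, a setting $\sigma$ is valid if and only if both of the following hold.
\begin{enumerate}
\item On each clause ladder, $\sigma(v_1)+\sigma(v_2)+\sigma(v_3)=0$.
\item On each conflict ladder, $\sigma(v_1)=\sigma(v_2)$ and $\sigma(v_3)=\sigma(v_4)$, and these two values are not both $0$.
\end{enumerate}
\end{lem}

\begin{proof}
The route passes through the ladders in order, and the windows increase from each ladder to the next. Hence validity can be tested on each ladder separately.

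Put $\eta_h:=\sigma(v_1)+\cdots+\sigma(v_h)$. From the entry, the route follows the rails $r_h^{\eta_h}$ and leaves $v_k$ by $\Out_{\eta_k}(v_k)$. If $\eta_k=1$, it misses the return. If $\eta_k=0$, it takes the return, follows the remaining rails $r_h^{1+\eta_h}$, and reaches the exit. Thus it contains all the arcs of the ladder exactly when $\eta_k=0$. The windows of a clause ladder impose no further condition.

On a conflict ladder with $\eta_4=0$, the rails occur in the order
$$r_1^{\eta_1},\quad r_2^{\eta_2},\quad r_3^{\eta_3},\quad r_1^{1+\eta_1},\quad r_2^{1+\eta_2},\quad r_3^{1+\eta_3}.$$
Epochs can be chosen if and only if both early rails precede both late rails. The rail $r_2^0$ precedes $r_2^1$ exactly when $\eta_2=0$. In that case $r_2^0$ precedes $r_3^0$, and $r_1^1$ precedes $r_2^1$. The remaining requirement, that $r_1^1$ precede $r_3^0$, fails exactly when $\eta_1=\eta_3=0$. The conditions $\eta_2=\eta_4=0$ and $(\eta_1,\eta_3)\neq(0,0)$ are those in (2).
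\end{proof}

\subsection{From formulas to networks}

We start from the NP-complete problem 3-SAT. As in Karp's reduction to the clique problem~\cite{Karp}, we view it as the problem of choosing a literal from each clause without choosing two complementary ones.

\begin{prop}\label{prop:network}
It is NP-hard to decide whether a network has a valid setting.
\end{prop}

\begin{proof}
Take a formula with exactly three occurrences of literals in each clause, repetitions being allowed. Delete the clauses containing two complementary literals, and then repeatedly delete any clause containing a literal whose complement no longer occurs. This does not affect satisfiability, and we may assume that some clause remains. Say that two occurrences {\bf conflict} if their literals are complementary. Every occurrence now conflicts with some other one, and conflicting occurrences lie in different clauses.

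For each clause, take two clause ladders, and in each of them assign one switch to each occurrence in the clause. For each unordered pair $\{o,o'\}$ of conflicting occurrences, take a conflict ladder, and assign $v_1,v_2$ to $o$ and $v_3,v_4$ to $o'$. Join all the ladders in series in any order.

For each occurrence $o$, list its switches as follows: its switch in the first ladder of its clause, then its two switches in each of its conflict ladders in turn, and last its switch in the second ladder of its clause. Pair the first switch on this list with the second, the third with the fourth, and so on.

Each pair joins two different ladders, and different pairs of one occurrence join different sets of ladders. No pair joins two clause ladders, because every occurrence has a conflict ladder. A conflict ladder has at most one occurrence in common with any other ladder. Hence any two ladders are joined by at most one pair, and we have a network.

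Suppose $\sigma$ is valid. By the pairing and Lemma~\ref{lem:ladders}(2), all the switches of an occurrence have the same value, and no two conflicting occurrences both have value $0$. By Lemma~\ref{lem:ladders}(1), each clause has an occurrence of value $0$. Making the literals of value $0$ true therefore satisfies the formula.

Conversely, given a satisfying assignment, choose one true occurrence in each clause. Give the value $0$ to the switches of the chosen occurrences and the value $1$ to all others. This setting is valid by Lemma~\ref{lem:ladders}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}

The remaining link is the following lemma.

\begin{lem}\label{lem:timetable}
Given a network with $\Gamma$ ladders, one can construct in polynomial time a timetable with $E=3\Gamma$ that has a tight schedule if and only if the network has a valid setting.
\end{lem}

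We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a tree with $n$ vertices we have $d(U,V)\leq\binom n2$, since we can bring the correct token to a leaf, delete that leaf, and repeat. Hence the problem is in NP. It is NP-hard on the trees $Y_{a,b}$ by Proposition~\ref{prop:network}, Lemma~\ref{lem:timetable}, and Proposition~\ref{prop:tree}.
\end{proof}

In the proof of the lemma, each pair of switches gives rise to two long tokens and to two places where they can wait. The value of the pair records which token waits in which place.

\begin{proof}[Proof of Lemma~\ref{lem:timetable}]
For each arc $\alpha$, take a cell $\alpha^-$ with window $[\beta_\alpha,E]$ and a cell $\alpha^+$ with window $[0,\delta_\alpha]$. Number the cells $\alpha^+$ first, in nondecreasing order of $\delta_\alpha$, and then the cells $\alpha^-$, in nondecreasing order of $\beta_\alpha$. This gives \eqref{eq:monotone}. Define
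$$\pi(*):=\kappa_0^-,\qquad \pi(\kappa_\Gamma^+):=*,\qquad \pi(\alpha^-):=\alpha^+\ \text{ for every arc }\alpha.$$
We write each pair as $(v,v')$, with $v\in H_\gamma$, $v'\in H_{\gamma'}$, and $\gamma<\gamma'$, and we call $v$ its {\bf first} switch and $v'$ its {\bf second} switch. For $i,j\in\ZZ/2\ZZ$, define
\begin{align}
\pi(\In_i(v)^+)&:=\Out_i(v')^-,\label{eq:long}\\
\pi(\In_j(v')^+)&:=\Out_j(v)^-.\label{eq:back}
\end{align}
Then $\pi$ is a permutation without fixed points.

The token starting at $\kappa_\gamma^-$ makes the epoch $3\gamma$ busy. The window of $\In_i(v)$ ends before $3\gamma$, and that of $\Out_i(v')$ begins after $3\gamma$, so the tokens in \eqref{eq:long} are long. We call those in \eqref{eq:back} {\bf back tokens}. They are not long, because
$$\delta_{\In_j(v')}\geq3\gamma'-3\geq3\gamma\geq\beta_{\Out_j(v)}.$$
A token starting at a cell $\alpha^-$ is not long either, since the window of that cell ends at $E$. Therefore
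\begin{equation}\label{eq:B}
B=m+\#\{\text{back tokens}\}.
\end{equation}

Suppose first that $\sigma$ is a valid setting, and fix nondecreasing epochs for the arcs of its route. For each arc $\alpha$ in turn, visit $\alpha^-$ and then $\alpha^+$. If $\alpha=\In_j(v')$ for a pair $(v,v')$, follow this by an extra visit to $\Out_j(v)^-$. Make all these visits in the epoch of $\alpha$. This is allowed for the extra visit, since the route has already passed through $\Out_j(v)$. By \eqref{eq:B}, there are $B$ visits.

Every token that is not long is put down at its destination by the visit following the one that picks it up, with the evident changes for $x_*$ and for the token bound for the hub. The long token from $\In_i(v)^+$ is put down at $\Out_j(v)^-$, where $j=i+\sigma(v)$. The extra visit to that cell picks it up again. The next visit is to $\Out_{j+\sigma(v')}(v')^-$, which is its destination because $\sigma(v')=\sigma(v)$. Only the extra visits return to a cell, so no token is removed from its destination. Hence we have a tight schedule.

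\smallskip
Conversely, take a tight schedule, and number its visits $1,\ldots,B$. By Lemma~\ref{lem:count}, the token $x_*$ never enters the hub, the long tokens enter twice, and the others enter once. An internal token that enters once is picked up at the first visit to its initial cell. The next visit is then the last visit to its destination.

\smallskip
\noindent{\bf Step 1:} Ordering the arcs.

Let $t(\alpha)$ be the number of the first visit to $\alpha^-$. Then $t(\alpha)+1$ is the last visit to $\alpha^+$. Hence the values of $t$ on distinct arcs differ by at least $2$, and the epoch of the visit $t(\alpha)$ lies in $[\beta_\alpha,\delta_\alpha]$.

List the arcs in increasing order of $t$. Because of the windows, the list consists of $\kappa_0$, the inner arcs of $H_1$, the arc $\kappa_1$, the inner arcs of $H_2$, and so on up to $\kappa_\Gamma$. In particular, if $\alpha$ immediately follows $\omega$ on the list, then the switch entered by $\omega$ and the switch left by $\alpha$ are in the same ladder. It remains to show that this list is the route of a setting, which will then be valid.

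\smallskip
\noindent{\bf Step 2:} Finding the cells visited twice.

Fix a pair $(v,v')$ and $j\in\ZZ/2\ZZ$, and put $\alpha:=\Out_j(v)$ and $\alpha':=\In_j(v')$. By Step 1, $t(\alpha)\leq t(\alpha')$. A back token goes from $(\alpha')^+$ to $\alpha^-$, so the first visit to $(\alpha')^+$ immediately precedes the last visit to $\alpha^-$. If each of these cells were visited once, we would have $t(\alpha)=t(\alpha')+2$, which is false. Thus they receive at least three visits together.

Different back tokens give disjoint sets of two cells, and every cell is visited at least once. By \eqref{eq:B}, the two cells of each back token receive exactly three visits, and every other cell receives exactly one. In particular, the initial cell and the destination of a long token are each visited once.

Let $t_1<t_2$ be the visits to whichever of $\alpha^-$ and $(\alpha')^+$ is visited twice. In the two cases we have, respectively,
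\begin{equation}\label{eq:twice}
(t_1,t_2)=(t(\alpha),\,t(\alpha')+2)\quad\text{or}\quad(t_1,t_2)=(t(\alpha)-1,\,t(\alpha')+1).
\end{equation}

\smallskip
\noindent{\bf Step 3:} Defining the setting.

The token that leaves the hub at the visit $t_1$ enters it again at $t_2$, so it is long. Say it goes from $\omega^+$ to $(\omega')^-$, where $\omega=\In_i(u)$ and $\omega'=\Out_i(u')$ for a pair $(u,u')$. Its first entry is the visit $t(\omega)+1$, and its last exit is the visit $t(\omega')$. Since it enters exactly twice, $t_1=t(\omega)+2$ and $t(\omega')=t_2+1$. By \eqref{eq:twice},
$$t(\alpha)-t(\omega)\in\{2,3\}\quad\text{and}\quad t(\omega')-t(\alpha')\in\{2,3\}.$$
As the values of $t$ differ by at least $2$, the arc $\alpha$ immediately follows $\omega$ on the list, and $\omega'$ immediately follows $\alpha'$.

By Step 1, the switches $u$ and $v$ are in one ladder, and so are $u'$ and $v'$. Two ladders are joined by at most one pair, so $(u,u')=(v,v')$. Thus, for each $j$, there is an $i$ such that
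$$\Out_j(v)\text{ follows }\In_i(v)\quad\text{and}\quad\Out_i(v')\text{ follows }\In_j(v').$$
The two values of $j$ give different values of $i$, since an arc has only one successor on the list. Hence $i+j$ does not depend on $j$. Setting $\sigma(v)=\sigma(v'):=i+j$ for each pair gives a setting whose route is our list.
\end{proof}

Corollary~\ref{cor:tails} follows at once from Theorem~\ref{thm:main} and membership in NP. We turn to the other two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:leaves}]
A tree with two leaves is a path, where the distance is the number of inversions. Let $\ell\geq3$, take the instance of Section~\ref{sec:construction}, and put $r:=K+B$. Extend the spine to the vertex $a+r+\ell-1$, and attach a leaf to each of the $\ell-3$ vertices in $[a+r+2,a+r+\ell-2]$. This gives a caterpillar with $\ell$ leaves and maximum degree three. On each new vertex put a token that has the same position in $U$ and in $V$.

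If the timetable has a tight schedule, then $r$ swaps suffice by Lemma~\ref{lem:upper}. Conversely, a sequence of at most $r$ swaps from $U$ to $V$ avoids some edge $\{b,b+1\}$ with $b\in[a,a+r]$. It restricts to a sequence on $Y_{a,b}$, and Lemma~\ref{lem:lower} gives a tight schedule. Now apply Proposition~\ref{prop:network} and Lemma~\ref{lem:timetable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:words}]
Number the vertices of $Y_{a,b}$ by $1,\ldots,a+b+2$ in the order \eqref{eq:order}, and let $i=a+2$ be the number of the hub. The edge $\{0,1\}$ becomes the transposition $(i-1,i+1)=s_{i-1}s_is_{i-1}$, and the other edges become the $s_j$ with $j\neq i$. Hence distance on $Y_{a,b}$ is word length with respect to $S^{(i)}$.
\end{proof}

\section{Comparison of distance and inversions}\label{sec:inv}

\subsection{An algorithm}

We first prove the upper bound of Theorem~\ref{thm:inv}.

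\begin{lem}\label{lem:algorithm}
Let $I=\inv(U,V)$. One can find in polynomial time a sequence of at most $I+2\sqrt I$ swaps carrying $U$ to $V$.
\end{lem}

\begin{proof}
Divide the order \eqref{eq:order} into a left part, ending with $*$, and a right part, beginning with $1$. Call a token {\bf crossing} if it lies in different parts in $U$ and in $V$. The two parts contain the same number $c$ of crossing tokens. We sort by transpositions of places that are adjacent in \eqref{eq:order}, as follows.
\begin{enumerate}
\item In each part, move the crossing tokens to the $c$ places nearest the other part, preserving their order and that of the remaining tokens.
\item Pass these two blocks of $c$ tokens through each other.
\item Sort each part by repeatedly transposing an adjacent inversion.
\end{enumerate}
Every transposition removes an inversion, so there are $I$ of them. Step 2 uses $c^2$, which gives $c\leq\sqrt I$. Exactly $c$ of the transpositions exchange the places $*$ and $1$, and each of these can be replaced by the three swaps on $\{0,*\}$, $\{0,1\}$, $\{0,*\}$. All the others are already swaps of $Y_{a,b}$. The total is $I+2c$.
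\end{proof}

\subsection{Proofs of Theorem~\ref{thm:inv} and Corollary~\ref{cor:ptas}}

Given a sequence of swaps, say that two tokens {\bf meet} if at some moment they occupy the vertices $0$ and $*$. We bound the number of such pairs by the method that Hong and Kung~\cite{HK} introduced for input and output complexity, applied at every distance from the hub.

\begin{lem}\label{lem:meet}
If $Z\geq1$ unordered pairs of tokens meet during a sequence of $r$ swaps, then $Z\ln(Z/26)\leq52r$.
\end{lem}

\begin{proof}
For $s\geq1$, let $r_s$ be the number of swaps on the edges $\{s,s+1\}$ and $\{-s-1,-s\}$, where a missing edge contributes nothing. Cut the sequence into at most $r_s/s+1$ stretches, each containing at most $s$ of these swaps. During one stretch, at most $(2s+2)+s\leq5s$ tokens appear on $[-s,s]\cup\{*\}$, so fewer than $13s^2$ pairs meet. Hence
$$Z\leq13sr_s+13s^2.$$
For $s\leq\sqrt{Z/26}$ this gives $r_s\geq Z/(26s)$. Summing over these $s$, we obtain
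$$r\geq\frac{Z}{26}\ln\sqrt{Z/26}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
By Lemma~\ref{lem:algorithm}, only the lower bound remains. Take a shortest sequence from $U$ to $V$, and let $Z$ be the number of pairs that meet during it. A swap on an edge other than $\{0,1\}$ changes the relative order of only the two swapped tokens. A swap on $\{0,1\}$ also changes the order of each of them with the token at the hub, and both of these pairs meet. Hence
$$I\leq d(U,V)+Z.$$
If $Z\leq26\sqrt I$, then $Z\leq26I/\ln I$, because $\ln I\leq\sqrt I$. Otherwise $\ln(Z/26)>\frac12\ln I$. Since $d(U,V)\leq3I$, Lemma~\ref{lem:meet} then gives $Z\leq312I/\ln I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ptas}]
By Theorem~\ref{thm:inv}, there is a constant $I_0$, depending only on $\varepsilon$, such that $I+2\sqrt I\leq(1+\varepsilon)d(U,V)$ whenever $I\geq I_0$. In that case use Lemma~\ref{lem:algorithm}. If $I<I_0$, then $d(U,V)<3I_0$, and we find a shortest sequence by trying all sequences of fewer than $3I_0$ swaps.
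\end{proof}

\section{Open questions and concluding remarks}\label{sec:open}

Our reduction needs both ends of the spine to be far from the hub. The tree $Y_{1,b}$ is a broom, so its distance can be computed in polynomial time~\cite{Va2}.

\begin{que}
Can token swapping on $Y_{a,b}$ be solved in polynomial time for each fixed $a$?
\end{que}

The proof of Corollary~\ref{cor:ptas} compares the tree with a path. No such comparison is available when three long branches meet at a vertex.

\begin{que}
For fixed $\ell\geq3$, does token swapping on trees with $\ell$ leaves have a polynomial-time approximation scheme?
\end{que}

Finally, the problem can be solved in polynomial time on subdivisions of a path or of a cycle, while Theorem~\ref{thm:main} shows that it is NP-complete on subdivisions of $K_{1,3}$. The potential \eqref{eq:phi} is designed for a single vertex outside the spine, so further branches at the vertex $0$ would require a new lower bound.

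\begin{que}
Let $H$ be a connected graph that is neither a path nor a cycle. Is token swapping always NP-complete on the subdivisions of $H$?
\end{que}

\end{document}
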